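\documentclass[12pt,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{The shadow of a Kerr black hole is concave in its mass and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of a slowly rotating Kerr black hole is, to first order in the spin, a displaced Schwarzschild disc. This paper derives an exact law of which that approximation is the tangent plane. When the masses, spin vectors $\bm a=\bm J/M$ and charges of two Kerr--Newman black holes are added, the resulting shadow contains the Minkowski sum of the two original shadows. This holds for every viewing direction, up to and including extremality, for light and for neutral particles of any speed. For subextremal holes, equality holds only when the parameters are proportional. We deduce a Brunn--Minkowski inequality for the area, the nesting of the recentred shadows, and exact expressions for the circumradius and inradius. For light in the Kerr metric we then show that every nonconstant Taylor coefficient of the support function and of the area, in suitable spin variables, is negative, and that both series converge up to extremality. We conclude with the optimal error bounds for the displaced disc.
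\end{abstract}

\maketitle

\section{Introduction}

The field of a rotating black hole has been known exactly since Kerr's work of 1963 \cite{kerr}, and its charged version followed two years later \cite{newman}. In Boyer--Lindquist coordinates, with $G=c=1$, the line element is
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2 ,
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+Q^2$. The event horizon is the largest root $r_+$ of $\Delta$. Carter separated the geodesic equations \cite{carter}, and Bardeen parametrized the outline of the Kerr shadow \cite{bardeen}. U\c{c}anok \cite{ucanok} gives a detailed derivation and evaluates two limits for an equatorial observer. For $\alpha=a/M\ll1$ the shadow is a disc of radius $3\sqrt3M$ displaced by $2a$, and for $\alpha=1$ it has a straight edge.

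The closest work to ours is that of Gralla and Lupsasca \cite{gl}. They describe the outline by its \textit{projected position}, which is the support function of the shadow and the quantity an interferometer measures. They obtain it exactly for an equatorial observer at any spin. They also show that the outline is an ellipse to second order in the spin, and that the extremal shadow is the convex hull of a Cartesian oval. At general spin and inclination they meet a sextic equation and use a fit. Feng and L\"u \cite{fenglu} conjectured a chain of inequalities, the last of which bounds the horizontal half-width by $3\sqrt3M$, and tested it numerically. More recent work gives finite-order expansions of the size and area \cite{pert,zhou}, the recovery of spin and inclination from an arc of the outline \cite{hioki}, and a description of the image by conics \cite{wong}.

Here we compare the shadows $S(M,\bm a,Q)$ of different black holes, whose spins may point in different directions, on one screen. Our main result is
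\begin{equation}\label{main}
S(M_1+M_2,\ \bm a_1+\bm a_2,\ Q_1+Q_2)\ \supseteq\ S(M_1,\bm a_1,Q_1)+S(M_2,\bm a_2,Q_2),
\end{equation}
where the sum on the right is the set of all sums of a point from each shadow. To our knowledge this inclusion is new, as are the reduction of Section~\ref{sec:proj} at general inclination and the sign law of Section~\ref{sec:series}.

We first write the radial equation on the observer's sky and study its double roots. We then show that the extent of the shadow in a given direction does not depend on the spin component along that direction. This reduces \eqref{main} to the concavity of one function, which we prove. After drawing consequences for the size and position of the shadow, we determine the sign of every term of the slow rotation expansion. We end by returning to the two limits of \cite{ucanok}. The standard tools we use are stated in the appendices.

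\section{Equations of motion and the observer's sky}\label{sec:sky}

By a \textit{black hole} we mean a triple $(M,\bm a,Q)$ with $M>0$ and $|\bm a|^2+Q^2\le M^2$. It is \textit{subextremal} if the last inequality is strict. A sum of black holes is a black hole, by the triangle inequality.

Consider a neutral particle with unit energy and speed $V\in(0,1]$ at infinity, so that its mass is $\mu=\sqrt{1-V^2}$. Light has $V=1$ and $\mu=0$. The speed is fixed throughout. The radial equation is $(\rho^2r')^2=\mathcal R(r)$, where the prime is the affine derivative and \cite{carter}
\begin{equation}
\begin{split}
\mathcal R&=(r^2+a^2-aL)^2-\Delta\,(\mu^2r^2+\mathcal C),\\
\mathcal C&=p_\theta^2+\Big(a\sin\theta-\frac{L}{\sin\theta}\Big)^2+\mu^2a^2\cos^2\theta .
\end{split}
\end{equation}
Both $L$ and $\mathcal C$ are conserved. An observer at infinity with inclination $\theta_0$ sees the particle at the screen point $\bm b=(\xi,\eta)=V^{-1}(-L/\sin\theta_0,\ p_\theta)$.

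Let $\bm\ell$ be the unit vector towards the observer, and define
\begin{equation}
q=\bm a\cdot\bm\ell,\qquad \bm\sigma=\bm\ell\times\bm a,\qquad \bm X=V\bm b-\bm\sigma,\qquad \Sigma=r^2+q^2 .
\end{equation}
In the coordinates $(\xi,\eta)$ we have $\bm\sigma=(-a\sin\theta_0,0)$, which points to the prograde side, and $q=a\cos\theta_0$. Evaluating $\mathcal C$ at $\theta_0$ gives $\mathcal C=|\bm X|^2+\mu^2q^2$, and hence
\begin{equation}\label{R}
\mathcal R=(\Sigma-\bm\sigma\cdot\bm X)^2-\Delta\,(\mu^2\Sigma+|\bm X|^2),\qquad
\Delta=\Sigma+|\bm\sigma|^2+Q^2-2Mr .
\end{equation}
This form does not refer to screen axes. It therefore applies to every spin direction, including $\theta_0=0$, with $\bm\ell$ held fixed.

A direction is dark when the orbit traced back from it meets no turning point outside the horizon. We include the outline and define the shadow by
\begin{equation}
S(M,\bm a,Q)=\{\bm b:\ \mathcal R(r)\ge0\ \text{ for all } r\ge r_+\}.
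\end{equation}
If $\bm b\in S$, then $\Sigma-\bm\sigma\cdot\bm X$ has no zero with $r>r_+$. Indeed, a zero would force $\mu=0$ and $\bm X=0$, in which case this quantity equals $\Sigma>0$. Being positive at infinity, it is positive for all $r>r_+$. So $\bm b\in S$ exactly when
\begin{equation}\label{phi}
\varphi(r,\bm X)\equiv\Sigma-\bm\sigma\cdot\bm X-\sqrt{\Delta\,(\mu^2\Sigma+|\bm X|^2)}\ \ge 0\qquad\text{for all } r\ge r_+ .
\end{equation}
The function $\varphi$ is concave in $\bm X$, so $S$ is closed and convex. Any one radius with $\Delta>|\bm\sigma|^2$ shows that $S$ is bounded. For $r\ge r_+\ge M$ we have $\Delta<\Sigma$, which gives $\varphi(r,0)>0$ and
\[
\mathcal R\ge\Sigma\,\big(V^2\Sigma-2|\bm\sigma||\bm X|-|\bm X|^2\big).
\]
Thus $\bm X=0$ is an interior point, and $S$ is a convex body.

\section{The radial equation and constant radius orbits}\label{sec:radial}

We need a version of the usual root count for $\mathcal R$ (compare \cite{ucanok,wong}). The quartic begins as $\mathcal R=V^2r^4+2M\mu^2r^3+\dots$. If it has a multiple root $r_c>r_+$, then
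\[
\mathcal R=(r-r_c)^2P(r),\qquad P(r)=V^2r^2+2(M\mu^2+V^2r_c)\,r+\text{const}.
\]
The factor $P$ increases strictly for $r>0$, and $P(r_+)\ge0$ because $\mathcal R(r_+)$ is a square. So $P>0$ outside the horizon, and we have the following.
\begin{itemize}
\item[(R)] If $\mathcal R$ has a multiple root $r_c>r_+$, then $\bm b\in S$ and $\partial_r^2\mathcal R(r_c)>0$.
\end{itemize}

Now take the special case $\bm\sigma=u\bm n$, $\bm X=x\bm n$, with $\bm n$ a unit vector on the screen. We call $z=(M,u,q,Q)$, with $M>0$ and $u^2+q^2+Q^2\le M^2$, a \textit{reduced} black hole. For it, \eqref{R} becomes
\begin{equation}\label{R0}
\mathcal R_0(r,x)=(\Sigma-ux)^2-\Delta_0\,(\mu^2\Sigma+x^2),\qquad \Delta_0=\Sigma+u^2+Q^2-2Mr .
\end{equation}
Let $r_0$ be the largest root of $\Delta_0$, and set
\begin{equation}\label{H}
x_*(z)=\max\{x:\ \mathcal R_0(r,x)\ge0\text{ for all }r\ge r_0\},\qquad H(z)=\frac{x_*(z)+u}{V}.
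\end{equation}
By Section~\ref{sec:sky} the maximum exists and is positive. Both $x_*$ and $H$ are homogeneous of degree one in $z$. They have four further properties.

\begin{enumerate}
\item[(i)] \textit{If $z$ is subextremal, $\mathcal R_0(\cdot,x_*)$ has a double root $r_c>r_0$.}

Take $x_k\downarrow x_*$ and $r_k\ge r_0$ with $\mathcal R_0(r_k,x_k)<0$. The $r_k$ are bounded because $V^2>0$. A limit point $r_c$ satisfies $\mathcal R_0(r_c,x_*)=0$. If $r_c=r_0$, then $\Sigma-ux_*$ vanishes there, and $\partial_r\mathcal R_0=-(\mu^2\Sigma+x_*^2)\,\partial_r\Delta_0<0$. This contradicts $\mathcal R_0\ge0$ for $r>r_0$. So $r_c$ is an interior minimum.

\item[(ii)] \textit{If $x>0$ and $\mathcal R_0(\cdot,x)$ has a double root $r_c>r_0$, then $x=x_*$ and $\partial_x\mathcal R_0(r_c,x)<0$.}

By (R), $x$ is admissible in \eqref{H}, so $\varphi(r_c,x\bm n)=0$. As a function of its second argument along $\bm n$, $\varphi$ is concave and positive at $0$. It therefore has negative slope at $x$ and is negative beyond $x$. Near this point $\mathcal R_0$ is $\varphi$ times a positive factor.

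\item[(iii)] \textit{On the open cone of subextremal $z$, both $x_*$ and $r_c$ are real analytic.}

The system $\mathcal R_0=\partial_r\mathcal R_0=0$ has Jacobian $\partial_x\mathcal R_0\,\partial_r^2\mathcal R_0\neq0$ with respect to $(x,r)$. The implicit function theorem continues the solution analytically, and (ii) identifies the continuation with $x_*$.

\item[(iv)] \textit{For every reduced black hole, $x_*(M+\epsilon,u,q,Q)\to x_*(M,u,q,Q)$ as $\epsilon\downarrow0$.}

Raising $M$ raises both $\mathcal R_0$ and $r_0$, so $x_*$ is nondecreasing in $M$. The limit thus exists and is at least $x_*(z)$. It satisfies $\mathcal R_0\ge0$ at each $r>r_0$ by continuity, so it is at most $x_*(z)$.
\end{enumerate}

\section{The extent of the shadow in an arbitrary direction}\label{sec:proj}

Let us return to a general black hole and compute the support function $h(\bm n)=\max_{\bm b\in S}\bm b\cdot\bm n$. In the screen basis $(\bm n,\bm n^\perp)$, write
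\[
\bm X=(x,y),\qquad \bm\sigma=(u,w).
\]
Here $|w|=|\bm a\cdot\bm n|$ and $\Delta=\Delta_0+w^2$, so $r_0\ge r_+$. For light, the curves $\mathcal R=0$ at fixed $r$ are the conics studied in \cite{wong}. At any speed, \eqref{R} expands to
\[
\mathcal R=\mathcal R_0-w^2(\mu^2\Sigma+x^2)-2wy\,(\Sigma-ux)-\Delta_0\,y^2 .
\]
Completing the square in $y$ gives the identity
\begin{equation}\label{square}
\Delta_0\,\mathcal R=\Delta\,\mathcal R_0-\big(\Delta_0\,y+w\,(\Sigma-ux)\big)^2 .
\end{equation}

For $r>r_0$ both $\Delta$ and $\Delta_0$ are positive, so $\mathcal R\ge0$ implies $\mathcal R_0\ge0$. Every point of the shadow therefore has $x\le x_*$.

This bound is attained. If $w=0$, take $\bm X=(x_*,0)$. If $w\ne0$, the reduced hole is subextremal, even when the original one is extremal. Take $r_c$ from (i) and choose
\[
x=x_*,\qquad y=-\,w\,\frac{\Sigma-ux_*}{\Delta_0}\bigg|_{r=r_c}.
\]
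Both terms on the right of \eqref{square} then have a multiple zero at $r_c$. So does $\mathcal R$, and the point lies in $S$ by (R). Since $\bm b\cdot\bm n=(x+u)/V$, we have proved the following.

\begin{theorem}\label{thm:proj}
For every black hole, viewing direction and speed,
\begin{equation}
h(\bm n)=H(M,\ \bm\sigma\cdot\bm n,\ q,\ Q).
\end{equation}
In particular, $h(\bm n)$ does not depend on the spin component $\bm a\cdot\bm n$.
\end{theorem}

The known fact that the height of the edge-on shadow is independent of the spin \cite{gpl} is the case $u=q=0$.

\section{Adding black holes and adding their shadows}\label{sec:add}

\subsection{A convex form of the radial equation}

At fixed $r$, the condition $\mathcal R_0\ge0$ is not convex in the parameters. The remedy is to hold $\lambda=\Sigma/(xr)$ fixed instead. For $x>0$ and $r>|q|$, this makes the radius a function of $x$ and $q$:
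\begin{equation}\label{varrho}
r=\varrho(\lambda x,q),\qquad \varrho(c,q)=\tfrac12\Big(c+\sqrt{c^2-4q^2}\Big),\qquad c>2|q| .
\end{equation}
The function $\varrho$ is concave and homogeneous of degree one.

Expanding \eqref{R0} gives
\begin{equation}\label{R0exp}
\mathcal R_0=(2Mr-Q^2)(\mu^2\Sigma+x^2)-\Sigma\,\big(x^2+2ux+\mu^2u^2-V^2\Sigma\big).
\end{equation}
Put $D=\mu^2r+x/\lambda$. When $\Sigma=\lambda xr$, we have $\mu^2\Sigma+x^2=\lambda xD$ and
\[
x^2+2ux+\mu^2u^2-V^2\Sigma=D\,\big(\lambda(x+2u)-\lambda^2r\big)+\mu^2(u-\lambda r)^2 .
\]
Therefore, whenever $\Sigma=\lambda xr$,
\begin{equation}\label{Phi}
\begin{split}
\mathcal R_0&=r\,(\mu^2\Sigma+x^2)\,\big(2M-\Phi_\lambda(x,u,Q,r)\big),\\
\Phi_\lambda(x,u,Q,r)&\equiv\lambda(x+2u)-\lambda^2r+\frac{\mu^2(u-\lambda r)^2}{\mu^2r+x/\lambda}+\frac{Q^2}{r}.
\end{split}
\end{equation}
Now regard $x>0$, $u$, $Q$ and $r>0$ as independent variables. Each nonlinear term of $\Phi_\lambda$ is the square of a linear function divided by a positive linear function. Hence $\Phi_\lambda$ is convex and homogeneous of degree one. It is also nonincreasing in $r$, because
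\begin{equation}\label{dPhi}
\partial_r\Phi_\lambda=-\frac{(x+\mu^2u)^2}{D^2}-\frac{Q^2}{r^2}.
\end{equation}

\subsection{Concavity}

Fix a subextremal $z=(M,u,q,Q)$, its critical radius $r_c$, and a direction $d\in\mathbb R^4$. For small $\epsilon>0$ define
\[
z_\pm=z\pm\epsilon d,\qquad x_\pm=x_*(z_\pm),\qquad \bar x=\tfrac12(x_++x_-),\qquad \lambda=\frac{r_c^2+q^2}{\bar x\,r_c}.
\]
Since $r_c>M>|q|$, we have $r_c=\varrho(\lambda\bar x,q)$. Let $r_{(\pm)}=\varrho(\lambda x_\pm,q_\pm)$, and let $\bar r$ be their mean. Concavity of $\varrho$ gives $\bar r\le r_c$.

By (iii), $r_{(\pm)}\to r_c$ as $\epsilon\to0$. For small $\epsilon$ these radii are therefore well defined and lie outside the horizons of $z_\pm$. The radial function of $z_\pm$ is nonnegative at $(r_{(\pm)},x_\pm)$, so \eqref{Phi} gives $2M_\pm\ge\Phi_\lambda(x_\pm,u_\pm,Q_\pm,r_{(\pm)})$. We average these two inequalities, then use convexity, and then \eqref{dPhi}:
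\begin{equation}\label{chain}
2M\ \ge\ \frac12\sum_\pm\Phi_\lambda(x_\pm,u_\pm,Q_\pm,r_{(\pm)})\ \ge\ \Phi_\lambda(\bar x,u,Q,\bar r)\ \ge\ \Phi_\lambda(\bar x,u,Q,r_c).
\end{equation}
By \eqref{Phi}, this says that $\mathcal R_0(r_c,\bar x)\ge0$ for the hole $z$. But $\mathcal R_0(r_c,\cdot)$ vanishes at $x_*(z)$ with negative slope, and $\bar x\to x_*(z)$. Hence $\bar x\le x_*(z)$ for small $\epsilon$.

All second directional derivatives of $x_*$ are thus nonpositive, and $x_*$ is concave on the open cone. With homogeneity this gives
\begin{equation}\label{super}
H(z_1+z_2)\ge H(z_1)+H(z_2).
\end{equation}
Replacing $M_i$ by $M_i+\epsilon$ and using (iv) extends \eqref{super} to extremal holes.

\subsection{The case of equality}

Suppose that equality holds in \eqref{super} for subextremal $z_1,z_2$. Then $x_*$ is affine on the segment between them. Repeat the construction at its midpoint $z$, with $d=z_1-z_2$. Now $\bar x=x_*(z)$, so the two ends of \eqref{chain} agree and every step is an equality.

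The derivative \eqref{dPhi} is strictly negative at $(x_*,u,Q,r_c)$. To see this, note that $2Mr_c>Q^2$, so $\mathcal R_0=0$ and \eqref{R0exp} give $x_*^2+2ux_*+\mu^2u^2>0$. If $x_*=-\mu^2u$, this expression would equal $-\mu^2V^2u^2\le0$.

It follows that $\bar r=r_c$. The equality case for $\varrho$ (Appendix A) then gives
\[
(x_+,q_+,r_{(+)})=k\,(x_-,q_-,r_{(-)})\qquad\text{for some }k>0 .
\]
Equality for the convex term $Q^2/r$ gives $Q_+=kQ_-$. For the two remaining parameters we distinguish two cases.
\begin{enumerate}
\item If $\mu>0$, equality for the other nonlinear term of $\Phi_\lambda$ gives $u_+=ku_-$. Since $2M_\pm=\Phi_\lambda(x_\pm,u_\pm,Q_\pm,r_{(\pm)})$, also $M_+=kM_-$.
\item If $\mu=0$, note that $r_{(\pm)}$ is a zero of a nonnegative radial function, so it is a double root. By \eqref{R0exp}, the equations $\mathcal R_0=\partial_r\mathcal R_0=0$ are linear in $(u,M)$, with determinant $4x^3(r^2-q^2)\ne0$. They determine $(u,M)$ from $(x,q,Q,r)$, and homogeneity gives $(u_+,M_+)=k(u_-,M_-)$.
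\end{enumerate}
In both cases $z_+=kz_-$, so $z_1$ and $z_2$ are proportional.

We can now pass to shadows. The quantities $\bm\sigma\cdot\bm n$ and $q$ are linear in $\bm a$, and support functions add under Minkowski addition. So Theorem~\ref{thm:proj} and \eqref{super} give \eqref{main}. If \eqref{main} is an equality for subextremal holes, their reduced holes are proportional for every $\bm n$, with ratio $M_1/M_2$. Since $\bm\sigma$ and $q$ determine $\bm a$, the holes themselves are proportional. The converse follows by scaling. This proves our main result.

\begin{theorem}\label{thm:main}
For any two Kerr--Newman black holes, any viewing direction and any speed $0<V\le1$, the inclusion \eqref{main} holds. Equivalently,
\[
\{(M,\bm a,Q,\bm b):\ \bm b\in S(M,\bm a,Q)\}
\]
is a convex cone in $\mathbb R^7$. If both holes are subextremal, equality holds in \eqref{main} if and only if $\bm a_1/M_1=\bm a_2/M_2$ and $Q_1/M_1=Q_2/M_2$.
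\end{theorem}

The addition here acts on $\bm a=\bm J/M$. It compares stationary metrics and does not describe a merger.

\section{Restrictions on the size and position of the shadow}

Let $A$ denote the area of the shadow, which for massive particles is the capture cross section. Widths and perimeter are additive under Minkowski sums, while $\sqrt A$ is superadditive. Area and perimeter also increase strictly under proper inclusion. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
The perimeter, the width in each direction and $\sqrt A$ are concave functions of $(M,\bm a,Q)$. In particular,
\[
\sqrt{A(M_1+M_2,\bm a_1+\bm a_2,Q_1+Q_2)}\ge\sqrt{A(M_1,\bm a_1,Q_1)}+\sqrt{A(M_2,\bm a_2,Q_2)} .
\]
For subextremal holes this is strict unless the parameters are proportional.
\end{corollary}

Next we compute the tangent plane of $H$ at the Schwarzschild point $(M,0,0,0)$. Let $r_s$ be the critical radius there. The parameters $q$ and $Q$ enter only through their squares, and
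\[
\partial_ux_*=-\frac{\partial_u\mathcal R_0}{\partial_x\mathcal R_0}=-\frac{r_s}{r_s-2M},\qquad\text{so}\qquad
\partial_uH=-\kappa,\quad \kappa\equiv\frac{2M}{V(r_s-2M)} .
\]
For light, $r_s=3M$ and $\kappa=2$. The function $\tau\mapsto H(M,\tau u,\tau q,\tau Q)+\kappa\tau u$ is concave on $[0,1]$ with zero slope at $\tau=0$, so it is nonincreasing. If $(u,q,Q)\ne0$, the equality case makes it strictly concave on $[0,1)$, hence strictly decreasing. This function is the support function of a translated shadow, which gives the next statement.

\begin{corollary}\label{cor:nest}
For a black hole with $(\bm a,Q)\neq0$, the recentred shadows $S(M,\tau\bm a,\tau Q)+\kappa\tau\bm\sigma$ are strictly nested, shrinking as $\tau$ runs from $0$ to $1$. In particular, for light, the shadow lies inside the disc of radius $3\sqrt3M$ centred at $(\xi,\eta)=(2a\sin\theta_0,0)$.
\end{corollary}

The first-order disc of \cite{ucanok} is thus an exact outer bound at all spins and charges. The half-width inequality of \cite{fenglu} follows for Kerr--Newman holes at every inclination.

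Finally, fix $(M,q,Q)$, put $p=|\bm\sigma|=a\sin\theta_0$, and write $H(u)$ for $|u|\le p$. If $p=0$ the shadow is a disc, so assume $p>0$. An affine function $c+ku$ with $c>0$ is the support function of the disc of radius $c$ centred at $k\bm\sigma$. The concave function $H(u)$ lies below its tangent at $u=0$ and above its chord over $[-p,p]$. So $S$ lies in a disc of radius $H(0)$ and contains a disc of radius $\frac12(H(p)+H(-p))$. Neither radius can be improved, since they are half the widths of $S$ across and along $\bm\sigma$.

\begin{corollary}
The circumradius of the shadow is $H(0)$, the radius of the face-on shadow of a hole with the same mass and charge and with spin $a|\cos\theta_0|$. The inradius is $\frac12(H(p)+H(-p))$, half the horizontal width.
\end{corollary}

\section{The slow rotation expansion to all orders}\label{sec:series}

From now on we consider light in the Kerr metric and set $M=1$. We write $H(u,q)$ and $x=x_*(u,q)$, so that $H=x+u$, and we put $\zeta=q^2$. For a power series $F$, the notation $F\succeq0$ means that all its coefficients are nonnegative.

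\subsection{The support function}

Introduce $\gamma$, $s$ and $\nu$ by $x=\gamma^3$, $r=\gamma^2s$ and $\zeta=\gamma^4\nu$. Then \eqref{R0exp} reads
\[
\frac{\mathcal R_0}{\gamma^4\Sigma}=s^2+\nu+\frac{2s}{s^2+\nu}-\Big(\gamma^2+\frac{2u}{\gamma}\Big).
\]
At $u=q=0$ the double root has $\gamma=\sqrt3$ and $s=1$. The function $s\mapsto s^2+\nu+2s/(s^2+\nu)$ has a nondegenerate critical point near $s=1$ for small $\nu$. Let $g(\nu)$ be the critical value, which is analytic with $g(0)=3$. Near the origin, the double root condition is
\begin{equation}\label{geq}
\gamma^3+2u=\gamma\,g(\zeta/\gamma^4).
\end{equation}

The critical point satisfies $s(s^2+\nu)^2=s^2-\nu$. With $\beta=\nu/s^2$ this is $s^3=(1-\beta)/(1+\beta)^2$. Consequently
\begin{equation}
\beta=\nu\,(1+\beta)^2(1-\beta^2)^{-2/3},\qquad
g'(\nu)=1-\frac{2s}{(s^2+\nu)^2}=-\frac{1+\beta}{1-\beta}.
\end{equation}
The series $(1+\beta)^2(1-\beta^2)^{-2/3}$ dominates $1+\beta$ coefficient by coefficient. By Appendix B, every nonconstant coefficient of $\beta(\nu)$ is positive. Hence
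\begin{equation}\label{gk}
g(\nu)=3-\sum_{k\ge1}g_k\nu^k=3-\nu-\nu^2-2\nu^3-\dots,\qquad g_k>0 .
\end{equation}

Put $\gamma=\sqrt3-\delta$ and $\Gamma=\sum_{k\ge1}g_k\zeta^k\gamma^{1-4k}$. Equation \eqref{geq} becomes $3\gamma-\gamma^3=2u+\Gamma$, that is,
\begin{equation}\label{delta}
\delta=\frac{2u+\Gamma}{(\sqrt3-\delta)(2\sqrt3-\delta)} .
\end{equation}
The right side is a series in $u,\zeta,\delta$ with nonnegative coefficients. It vanishes at $u=\zeta=0$ and dominates $c\,(u+\zeta)(1+\delta)$ for some $c>0$. By Appendix B, every nonconstant coefficient of $\delta(u,\zeta)$ is positive. In particular $\gamma^{-m}\succeq0$ for all $m\ge0$, and $\Gamma\succeq0$. Since $x=3\gamma-2u-\Gamma$, we obtain
\begin{equation}\label{xH}
3\sqrt3-x=2u+3\delta+\Gamma,\qquad 3\sqrt3-H=u+3\delta+\Gamma .
\end{equation}
All nonconstant coefficients of these two series are positive.

To prove convergence, fix $u\ge0$ and $q$ with $u^2+q^2\le1$. By (iii), the function $\tau\mapsto3\sqrt3-H(\tau u,\tau q)$ is real analytic on $[0,1)$, and its Taylor coefficients are nonnegative. Pringsheim's theorem shows that its series converges to it on $[0,1)$. By homogeneity and (iv),
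\[
H(\tau u,\tau q)=\tau\,H(1/\tau,u,q,0)\to H(u,q)\qquad\text{as }\tau\uparrow1 .
\]
Monotone convergence then gives the expansion at $\tau=1$. For $u<0$ the series converges absolutely by comparison with $|u|$. Its sum is again $H$, by analyticity in $\tau$ and the same limit.

\subsection{The area}

For $\bm n=(\cos\psi,\sin\psi)$ we have $u=-p\cos\psi$. Assume first that $p^2+q^2<1$, so that the series may be differentiated and multiplied term by term. For even $N$ let $m_N=2^{-N}\binom{N}{N/2}$ be the mean of $\cos^N\psi$. Using $m_{N-2}-m_N=m_N/(N-1)$ for $N\ge2$, we find, for even $N=j+k$,
\[
\frac1{2\pi}\int_0^{2\pi}\Big(u^ju^k-\frac{d(u^j)}{d\psi}\frac{d(u^k)}{d\psi}\Big)d\psi=-\frac{(j-1)(k-1)}{N-1}\,m_N\,p^N .
\]
The integral vanishes for odd $N$. Define $Y=H-uH_u=x-ux_u$, where subscripts denote partial derivatives, and let $[u^N]$ extract a coefficient. The area formula of Appendix A gives
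\begin{equation}\label{area}
\frac A\pi=x(0,q)^2-\sum_{N=2,4,\dots}\frac{m_N\,p^N}{N-1}\,[u^N]\,Y^2 .
\end{equation}

For the first term, put $u=0$ and $T=\gamma^2$. Equation \eqref{geq} gives $3-T=\sum_kg_k\zeta^kT^{-2k}$, so
\[
27-x(0,q)^2=27-T^3=(9+3T+T^2)\sum_{k\ge1}g_k\zeta^kT^{-2k}.
\]
Only nonpositive powers of $T$ occur after multiplying out. Every nonconstant coefficient of this series is therefore positive.

For the other terms we use
\begin{equation}\label{dY}
\partial_u(Y^2)=2u\,\big(-x\,x_{uu}+u\,(-x_u)(-x_{uu})\big).
\end{equation}
By \eqref{xH}, $-x_{uu}\succeq0$, and all coefficients of $-x_u$ are positive. To treat $-x\,x_{uu}$, write \eqref{geq} as
\[
x+2u=G(x,\zeta)\equiv3x^{1/3}-\sum_{k\ge1}g_k\zeta^kx^{(1-4k)/3}.
\]
Differentiating twice in $u$ gives $x_{uu}=-\frac12G_{xx}x_u^3$. Hence
\[
-x\,x_{uu}=\frac12(-x_u)^3\Big(\frac23\gamma^{-2}+\sum_{k\ge1}\frac{(4k-1)(4k+2)}{9}\,g_k\zeta^k\gamma^{-4k-2}\Big),
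\]
and all coefficients of this series are positive. By \eqref{dY}, the same holds for $[u^N]Y^2$ as a series in $\zeta$, for every $N\ge2$.

It remains to treat $p^2+q^2=1$. The support functions at $(\tau p,\tau q)$ converge uniformly as $\tau\uparrow1$, by absolute convergence of the series for $H$. So the areas converge, and monotone convergence extends the area series to $\tau=1$. We have proved the following.

\begin{theorem}\label{thm:sign}
Consider light in the Kerr metric with $M=1$, $p=a\sin\theta_0$ and $q=a\cos\theta_0$. There are constants $c_{jk}>0$ and $A_{jk}>0$, for all $j,k\ge0$ with $(j,k)\ne(0,0)$, such that
\begin{equation}
h(\bm n)=3\sqrt3-\sum c_{jk}\,(\bm\sigma\cdot\bm n)^j\,q^{2k},\qquad
\frac A\pi=27-\sum A_{jk}\,p^{2j}q^{2k}.
\end{equation}
Both series converge absolutely for all $0\le a\le1$ and all $\theta_0$.
\end{theorem}

Odd powers of $\bm\sigma\cdot\bm n$ cancel in the widths and in the perimeter. Every truncation of the series for a width, the perimeter or the area is therefore an upper bound, and these bounds decrease to the exact value. At fixed inclination, every derivative of the area with respect to $a^2$ is negative for $a<1$.

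\section{Examples of black hole shadows}

\subsection{Slow rotation, $\alpha\ll1$}

Iterating \eqref{delta} and using \eqref{xH} and \eqref{area}, we find, through fourth order,
\begin{equation}\label{low}
\begin{split}
H&=3\sqrt3-2u-\frac{\sqrt3}{6}(u^2+q^2)-\frac{2u}{27}(2u^2+3q^2)-\frac{\sqrt3}{648}(35u^4+70u^2q^2+19q^4)-\dots,\\
\frac A\pi&=27-\frac32p^2-3q^2-\frac38p^4-\frac89p^2q^2-\frac49q^4-\dots .
\end{split}
\end{equation}
The terms $3\sqrt3-2u$ describe the displaced disc of \cite{ucanok}, and the quadratic terms give the small-spin ellipse \cite{gl}.

Let $f(u,q)=3\sqrt3-2u-H(u,q)$. Corollary~\ref{cor:nest} and Theorem~\ref{thm:sign} give $0\le f(u,q)\le f(p,q)$ for $|u|\le p$. The Hausdorff distance between the shadow and the displaced disc is therefore exactly $f(p,q)$.

\subsection{Fast rotation, up to $\alpha=1$}

For an equatorial observer $q=0$, and \eqref{geq} is the cubic $\gamma^3-3\gamma+2u=0$, with $H=3\gamma-u$. Its solution, continued by (iii) and (iv), reproduces the equatorial result of \cite{gl}:
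\[
h=\alpha\cos\psi+6\cos\big(\tfrac13\arccos(\alpha\cos\psi)\big).
\]
At $\alpha=1$ this is $\cos\psi+6\cos(\psi/3)$ for $|\psi|\le\pi$. Its one-sided derivatives at $\psi=\pi$ are $\pm\sqrt3$. The corner corresponds to the segment $\xi=-2$, $|\eta|\le\sqrt3$, which is the straight edge drawn in \cite{ucanok}.

On the circle $u^2+q^2=1$ we have $\Delta_0=(r-1)^2$. For $x>0$, condition \eqref{phi} becomes $x\,(r-1+u)\le r^2+1-u^2$ for all $r\ge1$. With $v=r-1+u$ this gives
\[
x_*=\inf_{v\ge u,\ v>0}\Big(v+2(1-u)+\frac{2(1-u)}{v}\Big).
\]
The unconstrained minimum is at $v=\sqrt{2-2u}$, which is allowed when $u\le\sqrt3-1$. Otherwise the minimum is at $v=u$. Thus
\[
H+2u=\begin{cases}2+u+2\sqrt{2-2u},& u\le\sqrt3-1,\\ 2u+2/u,& u\ge\sqrt3-1 .\end{cases}
\]
This decreases on $[0,1]$ to the value $4$. So $f\le3\sqrt3-4$ on the part of the circle with $u\ge0$, with equality at $u=1$.

The series of $f$ has positive coefficients and starts at degree two. For $p^2+q^2=\alpha^2>0$ it follows that
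\[
\frac{\sqrt3}{6}\alpha^2\le f(p,q)\le\alpha^2f(p/\alpha,q/\alpha)\le(3\sqrt3-4)\,\alpha^2 .
\]
Restoring the mass, we obtain the exact form of the slow rotation result.

\begin{corollary}
For every Kerr black hole and every inclination, the shadow lies between two discs centred at $(2a\sin\theta_0,0)$, of radii $3\sqrt3M-(3\sqrt3-4)a^2/M$ and $3\sqrt3M$. Its Hausdorff distance $d_H$ from the outer disc satisfies
\begin{equation}
\frac{\sqrt3}{6}\,\frac{a^2}{M}\ \le\ d_H\ \le\ (3\sqrt3-4)\,\frac{a^2}{M}.
\end{equation}
Both constants are optimal. The first is approached as $a\to0$, and the second is attained at $a=M$, $\theta_0=\pi/2$.
\end{corollary}

\section{Conclusion}

We have reduced the support function of every Kerr--Newman shadow to one homogeneous function $H$, and shown that $H$ is concave. Shadows are therefore superadditive in mass, spin vector and charge, for light and for massive neutral particles. The displaced Schwarzschild disc is the tangent plane of $H$ and contains the shadow at every spin. For light in the Kerr metric, we have also fixed the sign of every further term of the expansion and proved convergence up to extremality.

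All our statements concern an observer at infinity. We have not classified equality in \eqref{main} for extremal holes, and we have not extended Theorem~\ref{thm:sign} to charged holes or massive particles.

\section*{Appendix A : Convex bodies and support functions}

We use the following standard facts about convex bodies $K,K'$ in the plane \cite{schneider}. Write $h_K(\psi)$ for the support function in the direction $(\cos\psi,\sin\psi)$.
\begin{enumerate}
\item $K\subseteq K'$ if and only if $h_K\le h_{K'}$. Also $h_{K+K'}=h_K+h_{K'}$, and the Hausdorff distance is $\max|h_K-h_{K'}|$.
\item The width is $h_K(\psi)+h_K(\psi+\pi)$, and the perimeter is $\int_0^{2\pi}h_K\,d\psi$. If $h_K$ is $C^2$, the area is $\frac12\int_0^{2\pi}\big(h_K^2-(dh_K/d\psi)^2\big)\,d\psi$.
\item The one-sided derivatives of $h_K$ at $\psi$ are the tangential coordinates of the endpoints of the face with normal $\psi$.
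\item Area and perimeter are continuous in the Hausdorff distance and increase strictly under proper inclusion.
\item The Brunn--Minkowski inequality $\sqrt{A(K+K')}\ge\sqrt{A(K)}+\sqrt{A(K')}$ holds.
\end{enumerate}

Section~\ref{sec:add} uses two elementary inequalities. For $D_1,D_2>0$,
\[
\frac{B_1^2}{D_1}+\frac{B_2^2}{D_2}-\frac{(B_1+B_2)^2}{D_1+D_2}=\frac{D_1D_2}{D_1+D_2}\Big(\frac{B_1}{D_1}-\frac{B_2}{D_2}\Big)^2 .
\]
So $B^2/D$ is convex, with midpoint equality exactly when the ratios $B_i/D_i$ agree. The reversed triangle inequality for timelike vectors shows that $\sqrt{c^2-4q^2}$ is concave on $c>2|q|$, with midpoint equality exactly for proportional vectors $(c_i,q_i)$. The same therefore holds for $\varrho$.

\section*{Appendix B : Power series with nonnegative coefficients}

Let $F(\bm v,\delta)$ be a power series with nonnegative coefficients and $F(0,\delta)=0$. The equation $\delta=F(\bm v,\delta)$ has a unique formal solution $\delta(\bm v)$. Each coefficient of total degree $N$ is a polynomial, with nonnegative coefficients, in the coefficients of $F$ and those of $\delta$ of lower degree. By induction $\delta\succeq0$, and $\delta$ increases coefficient by coefficient with $F$.

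If $F$ dominates $c\,\Lambda\,(1+\delta)$, where $c>0$ and $\Lambda$ is the sum of the variables $\bm v$, then $\delta$ dominates $c\Lambda/(1-c\Lambda)$. All its nonconstant coefficients are then positive.

Pringsheim's theorem \cite{fs} states that a power series with nonnegative coefficients and finite radius of convergence $R>0$ is singular at the point $R$. Suppose that a function is real analytic on $[0,1)$ and has nonnegative Taylor coefficients at $0$. It agrees with its series on $[0,\min(R,1))$. If $R<1$, it would continue the series through $R$. Hence $R\ge1$.

\end{document}
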